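# Extreme Events of Arbitrary Order in an Active Fluid Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that extreme events occur in an active fluid whose stress is regulated by a fast-diffusing activator with logistic growth and a slow-diffusing inhibitor. Simulations of this system have shown concentrations beyond four, and sometimes ten, standard deviations from the mean. For open sets of parameters with a dilute inhibitor of small diffusivity $\alpha$, we show that the full partial differential equations have recurrent events of order $\alpha^{-1/4}$ standard deviations, both in space and in time. Their height is of order $\alpha^{-1/2}$, which is the largest possible. The events are carried by a spike of inhibitor that moves a quarter of the way round the domain whenever two activator peaks merge. A Lorenz-type map governs its direction, and in a limit it performs a simple random walk. The inter-event intervals then become independent, with an explicit law that shows both bunching and an exponential tail. Lastly, we prove that every solution becomes uniform if the growth is strong or the Péclet number is small.

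## I. Introduction

Chemical species that regulate active stress are transported by the flows they create. With one species this feedback produces stationary patterns [1], and with two it produces pulsations [2]. Turnover of the active material adds localized states and further oscillatory instabilities [3,4]. When the faster of two species grows logistically, peaks of concentration repeatedly merge and emerge [5], as they do in chemotaxis with growth [6].

A separate line of work concerns extreme events, which are rare, recurrent excursions far above the mean of a signal [7]. Das, Chaudhuri and Sinha [8] recently found such events in simulations of the two-species fluid. Both species crossed the threshold of four standard deviations, and the slow species crossed ten. They observed uncorrelated events with roughly exponential waiting times in one regime, and bunched events in another. Raising the Péclet number promoted the events, and raising the growth rate suppressed them. To our knowledge, none of these observations has been proved.

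Our starting point is the 1:2 resonance of two spatial modes [9]. Its robust heteroclinic cycle was found by Armbruster, Guckenheimer and Holmes [10] and by Proctor and Jones [11], and chaos in the same amplitude equations was studied by Porter and Knobloch [12]. Noise is known to make passage times near such cycles irregular [13], and heteroclinic switching has recently been analysed in active nematics [14]. The idea that a connection with nearly balanced eigenvalues can generate a Lorenz map appears in the work of Robinson [15].

Here we show that the activator follows this cycle, and that the inhibitor, once compressed into a spike, acts on it as a deterministic memory. This yields events of arbitrarily high order, chaotic sequences of events, and their limiting statistics. We describe the model in Sec. II and state the main theorem in Sec. III. Section IV treats statistics and suppression. Section V proves the main theorem through a reduced-order model with controlled errors.

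## II. Model of the Active Fluid System

We study the dimensionless equations of Ref. [8] on a ring of length $L$:

$$
\begin{aligned}
\partial_tA&=-\partial_x(vA)+\partial_x^2A+RA(1-A),\\
\partial_tI&=-\partial_x(vI)+\alpha\,\partial_x^2I,\\
\partial_x^2v&=v-Pe\,\partial_xf,\qquad f=(1+\beta)\frac{A}{A+A_S}+(1-\beta)\frac{I}{I+I_S}.
\end{aligned}\tag{1}
$$

Throughout, $\beta>1$, so that $A$ raises the active stress and $I$ lowers it. Initial data are positive, with $A\in H^1$ and $I$ continuous. The spatial mean of $I$ is conserved, and we set it to 1. A large value of $I_S$ describes a dilute inhibitor: after rescaling $I$, it is equivalent to $I_S=3$ with mean concentration $3/I_S$.

The force balance gives $-\partial_xv=Pe\,Mf$, where $M=1-(1-\partial_x^2)^{-1}$. The operator $(1-\partial_x^2)^{-1}$ averages against a positive kernel, and $f$ varies by less than $2\beta$. Hence

$$|\partial_xv|\le\Lambda:=2\beta Pe.\tag{2}$$

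The maximum principle then excludes blow-up. Solutions are global and smooth for $t>0$, and they depend continuously on their data.

A value of a signal is an *extreme event of order $k$* if it exceeds $\mu+k\sigma$, where $\mu$ is the mean and $\sigma$ the standard deviation. For spatial events these are computed over the ring at a fixed time. For temporal events they are computed over a time window at a fixed site. Reference [8] uses $k=4$ for extreme events and $k=10$ for super-extreme events.

## III. Emergence of Extreme Events

We keep the values $R=1$ and $A_S=3$ used in Ref. [8], and allow any $\beta>1$. The solutions of interest rest for a long time near a state with two peaks of $A$, one of which holds the inhibitor. The peaks then merge, a new peak emerges on the opposite side, and the process repeats.

**Theorem 1.** *For every small $\delta>0$ there are constants $c,c'>0$ and an open set $\mathcal P_\delta$ of parameters $(Pe,L,\alpha,I_S)$, containing points with arbitrarily small $\alpha$, for which the following holds. Put*

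$$H=c\,\alpha^{-1/2},\qquad k=c'\alpha^{-1/4}.$$

*There is a cross-section $\Sigma$ of the dynamics (1), reached by an open set of initial data. Each state in $\Sigma$ has a position, within $\delta L$ of which lies all but a fraction $\delta$ of the inhibitor. It also has a real coordinate $y$, which takes every value in $[-1,1]$ on $\Sigma$. For a solution starting on $\Sigma$, let $x_n,y_n$ be the position and coordinate at visit $n=0,1,\dots$. Call the time between visits $n$ and $n+1$ step $n$.*

*(i) Trapping. After each visit, the solution either returns to $\Sigma$ or stays forever near the two-peak states.*

*(ii) Return map. If $|y_n|\ge\delta$, it returns after a time between $(1-\delta)T$ and $(1+\delta)T$, where $T$ depends only on the parameters. Moreover,*

$$|y_{n+1}-2y_n+\operatorname{sgn}y_n|\le\delta,\qquad \Big|x_{n+1}-x_n-\tfrac L4\operatorname{sgn}y_n\Big|\le\delta L.\tag{3}$$

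*(iii) Events. In every completed step, $I$ reaches $H$ at every site of an arc of length at least $(\frac14-\delta)L$. If $|y_n|\ge\delta$, this arc lies between $x_n$ and $x_{n+1}$. If also $n\ge1$, then $I<H$ throughout the step at all sites farther than $\delta L$ from the quarter of the ring between these points.*

*(iv) Order. At every time $t\ge1$, the level $H$ exceeds the spatial threshold $\mu+k\sigma$. For every time window in $t\ge1$, it exceeds the temporal threshold $\mu+k\sigma$ at all sites outside a set of length $\delta L$.*

*(v) Chaos. Let $2^{-N-1}\ge3\delta$. Every infinite sequence of signs with at most $N$ equal signs in a row equals $(\operatorname{sgn}y_n)$ for some solution with $|y_n|\ge\delta$ for all $n$.*

Since $k\to\infty$ as $\alpha\to0$, events of every order occur. By (v), they recur forever along uncountably many aperiodic itineraries. As $\delta\to0$, the parameters approach $Pe=24/(1+\beta)$, $L=2\pi\sqrt2$, $\alpha=0$ and $I_S=\infty$.

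The exponent in $H$ cannot be improved, because of the following bound, which is proved in the Appendix.

**Proposition 1.** *For all parameters and initial data,*

$$I(x,t)\le3+L\sqrt{\Lambda/\alpha}\qquad\text{for }t\ge1/(2\Lambda).\tag{4}$$

## IV. Statistical Properties of Extreme Events

Say that a site has an event in step $n$ if $I$ reaches $H$ there during that step. We measure inter-event intervals in steps, whose durations are nearly equal by Theorem 1(ii). Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers.

**Theorem 2.** *Take parameters in $\mathcal P_\delta$ and any random initial state in $\Sigma$ with $x_0=0$ and $y_0$ uniform on $(-1,1)$. Fix a site with $x/L$ not a multiple of $1/4$. As $\delta\to0$, the following limits hold in the sense of finite-dimensional distributions.*

*(i) The positions $4x_n/L$ converge to a simple symmetric random walk modulo 4.*

*(ii) The intervals between events at the site, from step 1 onwards, converge to independent copies of a variable $\Delta$ with*

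$$\mathbb P(\Delta>j)=\frac{F_{j+1}}{2^j},\qquad j=0,1,2,\dots\tag{5}$$

*Proof.* The map $y\mapsto2y-\operatorname{sgn}y$ is the doubling map of $(-1,1)$. For uniform $y_0$, its iterates are uniform and their signs are independent and fair.

Fix $n$. With probability tending to 1, the first $n$ iterates stay farther than $2^{n+1}\delta$ from zero. By (3) and induction, the true values $y_0,\dots,y_{n-1}$ then have the same signs as these iterates and have modulus at least $\delta$. The second inequality in (3) gives (i).

The site lies inside one of the four bonds of the limiting walk. By Theorem 1(iii), with probability tending to 1, its events in steps $1,\dots,n-1$ are exactly the crossings of that bond.

Cutting the bond leaves a path with four vertices, and after each crossing the walk is at one end of it. By the Markov property and reflection symmetry, the intervals are independent. Each is distributed as the exit time from $\{1,2,3,4\}$ of a walk started at 1.

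Among the $j$-step paths that have not exited, let $e_j$ finish at an end vertex and $i_j$ at an interior vertex. Then $(e_0,i_0)=(1,0)$ and $(e_{j+1},i_{j+1})=(i_j,e_j+i_j)$. Hence $e_j+i_j=F_{j+1}$, which gives (5). ∎

The law (5) has mean 4 and variance 20, and its tail decays like $\cos^j(\pi/5)\approx0.81^j$. An event is followed by another in the very next step with probability $1/2$. For a memoryless process with the same rate, this probability would be $1/4$. Thus uncorrelated intervals, an exponential tail and bunching all follow here from one mechanism.

We now turn to suppression, where no restriction on $\alpha$, $L$, $A_S$ or $I_S$ is needed. The corresponding effect of logistic damping in chemotaxis is known from Ref. [16].

**Theorem 3.** *Let $R>0$. If $(1+\beta)Pe<4$, or if $R>(1+3\beta)Pe$, then every solution of (1) converges uniformly to $(A,I)=(1,1)$.*

*Proof.* Put $F_A=A/(A+A_S)$ and $F_I=I/(I+I_S)$. Define nonnegative convex functions by $S_A''=F_A'/A$ and $S_I''=F_I'/I$, each vanishing with its first derivative at 1. Let

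$$\mathcal E=\int\big[(1+\beta)S_A+(\beta-1)S_I\big]dx.$$

Advection contributes to $\dot{\mathcal E}$ the term

$$Pe\,\big\langle(1+\beta)F_A+(\beta-1)F_I,\ M[(1+\beta)F_A-(\beta-1)F_I]\big\rangle.$$

The cross terms cancel because $M$ is symmetric. Using $M\ge0$, $AF_A'\le\frac14$ and $IF_I'\le\frac14$, we obtain

$$
\begin{aligned}
\dot{\mathcal E}\le{}&(1+\beta)\Big[(1+\beta)Pe\langle F_A,MF_A\rangle-4\|\partial_xF_A\|^2-R\!\int\! A(A-1)S_A'\,dx\Big]\\
&-4\alpha(\beta-1)\|\partial_xF_I\|^2.
\end{aligned}
$$

Write $d=F_A(A)-F_A(1)$. Since $|S_A'|\ge|d|/\max(A,1)$ and $|A-1|\ge|d|$, we have $A(A-1)S_A'\ge\min(A,1)\,d^2$. Also, $\langle F_A,MF_A\rangle$ is at most both $\|\partial_xF_A\|^2$ and $\|d\|^2$.

If $(1+\beta)Pe<4$, the diffusion term therefore dominates the first term. If $R>(1+3\beta)Pe$, then (2) and the maximum principle give

$$\liminf_{t\to\infty}R\min_xA\ge R-\Lambda>(1+\beta)Pe,$$

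so the growth term eventually dominates the first term. In both cases, $\|\partial_xF_A\|^2+\|\partial_xF_I\|^2$ is integrable at $t=\infty$.

Both species are bounded, by the maximum principle and (4). Parabolic regularity makes their gradients uniformly Hölder continuous, so this quantity tends to zero. Hence $I\to1$ and $\partial_xv\to0$ uniformly. The maximum principle for $A$ then gives $A\to1$. ∎

## V. Analysis of a Reduced-Order Model

This section proves Theorem 1. We reduce the activator to two complex modes, keeping bounds on the remainder. The inhibitor equation is not truncated.

### A. The reduction

Put $\theta=2\pi x/L$, $\kappa=(2\pi/L)^2$, $A=1+u$ and

$$P=\tfrac3{16}(1+\beta)Pe,\qquad\eta=\frac{(\beta-1)Pe}{I_S},\qquad g(u)=\frac u{1+u/4},\qquad h(I)=\frac I{1+I/I_S}.$$

In terms of the angular velocity $V$, which has zero mean,

$$\partial_tu=\kappa\,\partial_\theta^2u-u-u^2-\partial_\theta[(1+u)V],\qquad-\partial_\theta V=M[Pg(u)-\eta h(I)].\tag{6}$$

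The operator $M$ multiplies the $n$th Fourier coefficient by $m_n=n^2\kappa/(1+n^2\kappa)$.

First set $\eta=0$. The linear growth rates are $\lambda_n=Pm_n-1-n^2\kappa$. At $(\kappa,P)=(\frac12,\frac92)$ we have $\lambda_{\pm1}=\lambda_{\pm2}=0$, while all other $\lambda_n\le-1$. At this point the Jacobian determinant $\partial(\lambda_1,\lambda_2)/\partial(\kappa,P)$ equals $4/3$.

Equation (6) is semilinear parabolic, and its nonlinearity is smooth from a neighbourhood of 0 in $H^1$ to $L^2$. It commutes with rotations and reflections. The equivariant centre manifold theorem with parameters [17] therefore gives a symmetric, locally invariant manifold

$$u=(z_1e^{i\theta}+z_2e^{2i\theta}+\text{c.c.})+\Psi(z),\qquad\Psi=O(|z|^2),$$

of any prescribed finite smoothness in $z$ and the parameters. By symmetry [9,10,18], the flow on it has the form

$$\dot z_1=p_1z_1+q_1\bar z_1z_2,\qquad\dot z_2=p_2z_2+q_2z_1^2.$$

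Here $p_j,q_j$ are real $C^2$ functions of $|z_1|^2$, $|z_2|^2$, $\operatorname{Re}(\bar z_1^2z_2)$ and the parameters, and $p_j=\lambda_j$ at $z=0$. The Appendix shows that, at the critical point,

$$q_1=-\frac{11}4,\qquad q_2=\frac54,\qquad\frac{\partial p_2}{\partial|z_2|^2}=-\frac{203}{80}.\tag{7}$$

**Choice of parameters.** Given $\delta$, we choose three small numbers $\rho,\varepsilon,\nu$ in this order, each sufficiently small in terms of the preceding ones. Constants $C$ and $O(\cdot)$ are independent of all three, while $C_\rho$ may depend on $\rho$. The symbol $o(1)$ refers to $\nu\to0$. Put

$$\ell=\log(1/\nu),\qquad2-\tfrac\delta2<\gamma<2-\tfrac\delta4,\qquad\omega=\frac{\log\gamma}{\ell}.$$

By the implicit function theorem, choose $(\kappa,P)$ so that $p_2=0$ and $p_1=\frac{11}8\varepsilon\omega$ on the circle $z_1=0$, $|z_2|=\varepsilon$. This is the circle of two-peak states. Choose $I_S$ and $\alpha$ so that

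$$\nu=\frac{4\eta}{33\varepsilon^2},\qquad\ell^{-3}<D:=\frac{4\kappa\alpha}{11\varepsilon}<\ell^{-2}.$$

Let $\varepsilon$ range over a short open interval and $\nu$ over all sufficiently small values. Since $\varepsilon,\nu,\gamma,D$ depend continuously on the physical parameters, this defines an open set $\mathcal P_\delta$.

**Restoring the inhibitor.** For $\eta>0$, write $u$ as the point of the manifold with the same $z$, plus a remainder $w$. Suppose that initially

$$\|w\|_{H^1}<\eta/\sqrt\varepsilon,\qquad\max I<1/\alpha.\tag{8}$$

By (2) and (4), $I\le C/\alpha$ for all $t\ge0$.

The additional term in (6) is $\eta[-(1+u)Mh+V_I\,\partial_\theta u]$, where $V_I$ has zero mean and $\partial_\theta V_I=-Mh$. Its $L^1$ norm is $O(\eta)$, because $\|h\|_{L^1}\le2\pi$. As long as $z=O(\varepsilon)$, invariance of the manifold gives

$$\partial_tw=\mathcal Lw+O(\varepsilon\|w\|_{H^1})+O(\eta)\quad\text{in }L^1,$$

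where $\mathcal L$ is the linear operator on the stable modes. Its semigroup maps $L^1$ to $H^1$ with norm at most $Ct^{-3/4}e^{-3t/4}$. Variation of constants gives

$$\|w(t)\|_{H^1}\le Ce^{-t/2}\|w(0)\|_{H^1}+C\eta.\tag{9}$$

The equation for $z_n$ thus acquires the term $-\eta m_nh_n+O(\eta\sqrt\varepsilon)$. Here $h_n=I_n+o(1)$, where $I_n=\frac1{2\pi}\int Ie^{-in\theta}d\theta$.

Set $s=\sqrt{11/5}$, $z_1=s\varepsilon Z_1$, $z_2=\varepsilon Z_2$ and $\tau=\frac{11}4\varepsilon t$. As long as $|Z|\le2$, the solution of the full system satisfies

$$
\begin{aligned}
Z_1'&=-Q_1\bar Z_1Z_2+\varepsilon G_1Z_1+\nu\Phi_1,&\qquad\Phi_1&=-I_1/s+O(\sqrt\varepsilon),\\
Z_2'&=Q_2Z_1^2+\varepsilon G_2Z_2+\nu\Phi_2,&\qquad\Phi_2&=-2I_2+O(\sqrt\varepsilon).
\end{aligned}\tag{10}
$$

The coefficients $Q_j=1+O(\varepsilon^2)$ and $G_j$ are real, and $G_j$ is bounded in $C^1$. On the two-peak circle, $2\varepsilon G_1=\omega$ and $G_2=0$.

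The inhibitor obeys $\partial_\tau I=-\partial_\theta(UI)+D\,\partial_\theta^2I$, with

$$U=-\tfrac{12}{11}\operatorname{Im}\big(sZ_1e^{i\theta}+Z_2e^{2i\theta}\big)+O(\varepsilon)\quad\text{in }C^1.\tag{11}$$

Its own contribution to $U$ is $O(\eta/\alpha\varepsilon)=o(1)$. Regarding $U$ as given, $I/2\pi$ is the probability density of the diffusion $dX=U\,d\tau+\sqrt{2D}\,dB$, where $B$ is Brownian motion. We call the solutions of $\chi'=U(\chi,\tau)$ *characteristics*.

The quadratic part of (10) has the two known first integrals [10]

$$E=|Z_1|^2+|Z_2|^2,\qquad J=\operatorname{Im}(\bar Z_1^2Z_2).$$

Because the coefficients are real, the full equations give exactly

$$J'=\varepsilon(2G_1+G_2)J+\nu\operatorname{Im}\big(2\bar Z_1Z_2\bar\Phi_1+\bar Z_1^2\Phi_2\big).\tag{12}$$

### B. The kick delivered by the spike

The quadratic part of (10) has the heteroclinic orbit $(Z_1,Z_2)=(\operatorname{sech}\tau,\tanh\tau)$. Along it, peaks at $\pm\pi/2$ merge at 0 and a new peak emerges at $\pi$. The characteristics of the leading term of (11) satisfy

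$$\Theta'=-\tfrac{12}{11}\sin\Theta\,\big(s\operatorname{sech}\tau+2\tanh\tau\cos\Theta\big).\tag{13}$$

The point $\pi/2$ attracts at rate $24/11$ in the limit $\tau\to-\infty$. Hence there is a unique solution $\Theta$ with $\Theta(-\infty)=\pi/2$. It is the limit of solutions started at $\pi/2$ at ever earlier times, so it lies in $(0,\pi/2]$.

By (12), a spike following $\Theta$ changes $J$ at leading order by $\nu K$, where

$$K=2\int_{-\infty}^\infty\Big(\operatorname{sech}^2\tau\,\sin2\Theta-\frac1s\operatorname{sech}\tau\tanh\tau\,\sin\Theta\Big)d\tau.\tag{14}$$

A spike following the mirror path $-\Theta$ changes it by $-\nu K$.

**Lemma 1.** *The path $\Theta$ decreases strictly from $\pi/2$ to $0$, with distance $O(e^{-|\tau|})$ from these limits. Moreover, $K>0$.*

*Proof.* The sign of $-\Theta'$ is that of $W=s+2\sinh\tau\cos\Theta$. At a zero of $W$ we have $W'=2\cosh\tau\cos\Theta>0$. So if $W\le0$ at some time, then $W<0$ at all earlier times. In that case $\Theta$ would increase from $\pi/2$, which is impossible. Hence $\Theta'<0$.

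For $\tau>0$ we have $\Theta'\le-\frac{12}{11}\tanh\tau\sin2\Theta$, so $\Theta\to0$. The rates of approach follow from $24/11>1$.

The first term in (14) is positive. After integration by parts, the second equals $-\frac2s\int\operatorname{sech}\tau\cos\Theta\,\Theta'\,d\tau$, which is also positive. ∎

### C. The rest phase

When $Z_2\ne0$, write $Z_2=|Z_2|e^{-2i\varphi}$ and $Z_1=(a+ib)e^{-i\varphi}$. Then $J=-2ab|Z_2|$. Define $y=J/(\nu K)$.

Let $\Sigma$ be the set of states that satisfy (8) and

$$|Z_1|=\rho,\qquad a>|b|,\qquad|E-1|<\sqrt\varepsilon,\qquad|y|<1+\tfrac\delta8,$$

and in which more than a fraction $1-\varepsilon$ of the inhibitor lies within $\sqrt\rho$ of $\varphi$. The position of such a state is $L\varphi/2\pi$.

The *rest* starts on $\Sigma$ at $\tau=0$ and lasts until $|Z_1|$ next equals $\rho$. We call it *regular* if initially $|y|\ge\delta/50$.

**Lemma 2.** *During a rest, $|Z_2|=1+O(\rho^2)$. If the rest ends, at time $\tau_1$, then $\tau_1\ge\ell/2$, and at that time*

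$$a=o(1),\qquad|E-1|\le\varepsilon,\qquad|y(\tau_1)|\le5|y(0)|+C\rho.$$

*A regular rest does end. It changes $\varphi$ by $o(1)$, and*

$$\tau_1=\ell\,(1+O(\rho^2)),\qquad\operatorname{sgn}b(\tau_1)=-\operatorname{sgn}y(0),\qquad y(\tau_1)=\gamma y(0)+O(\rho).$$

*Proof.* By (7), $G_2=-\frac{203}{220}(1+O(\varepsilon^2))(|Z_2|^2-1)+O(|Z_1|^2)$. Hence, while $|Z_1|\le\rho$ and $E$ is near 1,

$$(E-1)'=-\varepsilon r(\tau)(E-1)+O(\varepsilon|Z_1|^2+\nu),\qquad r\ge1.\tag{15}$$

This keeps $E-1=O(\rho^2)$. Equation (10) then gives $\varphi'=O(|ab|+\nu)$ and

$$a'=-(1+O(\rho^2))\,a+O(\nu),\qquad b'=(1+O(\rho^2))\,b+O(\nu).\tag{16}$$

Initially $a=\rho+o(1)$ and $b=-\nu Ky(0)(1+O(\rho^2))/(2\rho)$. So $a$ decays, and the rest can end only through growth of $b$. This takes a time at least $\ell(1-C\rho^2)$, after which $a=o(1)$.

In a regular rest, $|b(0)|$ is much larger than the forcing in (16), since $\rho\ll\delta$. Then $b$ keeps its sign and reaches the exit by time $\ell(1+C\rho^2)$.

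For any finite rest, integrating (16) forwards for $a$ and backwards for $b$ gives

$$|a|\le\rho e^{-\tau/2}+C\nu,\qquad|b|\le\rho e^{-(\tau_1-\tau)/2}+C\nu.\tag{17}$$

Inserting this in (15) yields $|E-1|\le\sqrt\varepsilon\,e^{-\varepsilon\tau}+C\varepsilon\rho^2+o(1)$. In particular, $|E-1|\le\varepsilon$ at the exit.

On any subinterval of length at most $2\ell$, (15) and (17) also give $\int|Z_1|\,d\tau\le C\rho$ and $\varepsilon\int|E-1|\,d\tau\le3\sqrt\varepsilon$. The coefficient of $J$ in (12) is $\omega+O(\varepsilon|E-1|+\varepsilon|Z_1|^2)$, and the forcing is $O(\nu|Z_1|)$. Therefore

$$y(\tau+\tau')=e^{\omega\tau'+O(\sqrt\varepsilon)}\,y(\tau)+O(\rho)\qquad(0\le\tau'\le2\ell).\tag{18}$$

Since $e^{\omega\ell}=\gamma<2$, this proves the claims about $y$ when $\tau_1\le2\ell$. It also gives $\varphi'=O(\nu)$ in a regular rest.

If $\tau_1>2\ell$, then (17) gives $b=O(\nu)$, and hence $y=O(\rho)$, at time $\tau_1-2\ell$. Applying (18) from that time completes the proof. ∎

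Let $\chi_0,\chi_1$ be the characteristics that start at $\varphi$ and $\varphi+\pi$ when the rest begins.

**Lemma 3.** *During a rest, $\chi_0$ and $\chi_1$ stay within $C\rho$ of $\varphi$ and $\varphi+\pi$. At its end, for each $m\ge1$, the diffusion $X$ lies within $m\sqrt D$ of one of them with probability at least $1-m^{-2}-o(1)$. In a regular rest, $X$ stays within $2\sqrt\rho$ of $\chi_0$ throughout, with probability at least $1-\varepsilon-o(1)$.*

*Proof.* In the frame that moves with $\varphi$, the drift is $-\frac{12}{11}\sin2\theta+O(\rho)$ in $C^1$. This proves the first claim. In the same way, the characteristics run backwards from $\pm\pi/2$ at the end of the rest stay within $C\rho$ of $\pm\pi/2$.

Within distance $\pi/8$ of any of these four characteristics, $Y=(X-\chi)/\sqrt D$ satisfies

$$dY=\zeta Y\,d\tau+\sqrt2\,dB.$$

Here $\zeta\le-1$ for the two attracting characteristics and $\zeta\ge1$ for the two repelling ones.

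Suppose that $X$ starts within $r_0\le\pi/16$ of an attracting characteristic. The generator of $(|X-\chi|-r_0)_+^2$ is at most $2D$. So the probability of reaching distance $2r_0$ within time $2\ell$ is at most $4D\ell/r_0^2=o(1)$. Taking $r_0=\sqrt\rho$ proves the last claim.

The generator of $Y^2$ there is at most $2-2Y^2$. After a further time $\tau'$, therefore,

$$\mathbb E[Y^2;\text{ no escape}]\le1+e^{-2\tau'}/D.\tag{19}$$

Near a repelling characteristic, the generator of $\log(1+Y^2)$ is at least $2(1+Y^4)/(1+Y^2)^2\ge1$. The mean time to leave its $\pi/8$-neighbourhood is thus at most $\log(1+1/D)=O(\log\ell)$.

Now consider the last $\ell/2$ time units of the rest, with any initial distribution. With probability $1-o(1)$, $X$ is outside the repelling neighbourhoods at some moment in the first $\ell/8$ units. The drift then brings it within $\pi/16$ of $\chi_0$ or $\chi_1$ in a bounded time, during which the noise is negligible. At least $\ell/4$ units remain, so the right side of (19) is $1+o(1)$. Chebyshev's inequality gives the second claim. ∎

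### D. The merger and the return map

At the end of a rest, rotate the frame so that $Z_1=\rho>0$. In a regular rest, the new origin is at $\varphi+\frac\pi2\operatorname{sgn}y(0)+o(1)$.

By Lemma 2, $Z_2=-\sqrt{1-\rho^2}+O(\varepsilon)$. Reset the clock to $-\tau_\rho$, where $\operatorname{sech}\tau_\rho=\rho$. By Gronwall's inequality, $Z$ follows $(\operatorname{sech}\tau,\tanh\tau)$ to within $C_\rho\varepsilon$. It crosses $|Z_1|=\rho$ again, transversally, at a time within $C_\rho\varepsilon$ of $\tau_\rho$.

The characteristics $\chi_0,\chi_1$ start this merger within $C\rho$ of $\pm\pi/2$. Equation (13) contracts near $\pm\Theta$ outside a fixed time interval, so they stay within $C\rho$ of $\pm\Theta$. In particular, both end within $C\rho$ of 0.

By Lemma 3 with $m$ large, all but a fraction $o(1)$ of the inhibitor follows these two paths to within $o(1)$. Let $n_\pm$ be the fractions that follow $\pm\Theta$. Integrating (12) over the merger and using (14) gives

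$$y_{n+1}=y(\tau_1)+n_+-n_-+O(\rho).\tag{20}$$

The error includes terms of size $C_\rho\sqrt\varepsilon$ and the tails of the integral (14).

After a regular rest, all but a fraction $\varepsilon+o(1)$ of the inhibitor follows $\chi_0$. This path starts near $-\frac\pi2\operatorname{sgn}y_n$. Hence

$$y_{n+1}=\gamma y_n-\operatorname{sgn}y_n+O(\rho).\tag{21}$$

The new state belongs to $\Sigma$:

- After a regular rest, (21) gives $|y_{n+1}|\le1+O(\rho)$, because $\gamma(1+\delta/8)<2$.
- After any other finite rest, Lemma 2 and (20) give $|y_{n+1}|\le1+\delta/10+O(\rho)$. In both cases $|y_{n+1}|<1+\delta/8$.
- We have $|E-1|\le C_\rho\varepsilon<\sqrt\varepsilon$ and $a>|b|$.
- Condition (8) is restored by (9) and (4).
- All but a fraction $o(1)$ of the inhibitor lies within $C\rho<\sqrt\rho$ of the new peak.

This proves parts (i) and (ii) of Theorem 1, with $T=4\ell/(11\varepsilon)$. Transversality makes the return map continuous where $|y|\ge\delta$. It also shows that an open set of initial data reaches $\Sigma$.

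### E. Extreme events and their itineraries

*Proof of (iii).* Apply Lemma 3 with $m=2$. At the end of any rest, at least a third of the inhibitor lies within $2\sqrt D$ of one characteristic $\chi\in\{\chi_0,\chi_1\}$. After a regular rest, this is $\chi_0$.

Characteristics separate by at most a factor $C_\rho$ during the merger. The lower bound in (23) of the Appendix therefore gives

$$I(\chi(\tau),\tau)\ge c_\rho D^{-1/2},\qquad c_\rho>0,$$

from one time unit after the rest until the return. During this time $\chi$ sweeps a quarter of the ring, apart from end pieces of length $O(\rho)$. Since $\varepsilon$ ranges over a short interval, this lets us take $H=c\alpha^{-1/2}$ between $\frac12c_\rho D^{-1/2}$ and $c_\rho D^{-1/2}$.

In a regular step, all but a fraction $2\varepsilon$ of the inhibitor stays within $O(\sqrt\rho)$ of this quarter. The same holds during the last time unit of the preceding step. Apply the upper bound in (23) over a time lag $\rho$. At sites farther than $\delta L$ from the quarter, it gives

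$$I\le C\varepsilon(\rho D)^{-1/2}+o(1)<H.$$

*Proof of (iv).* By (4), $I\le C_0\alpha^{-1/2}$ for $t\ge1$, with $C_0$ independent of $\alpha$. Hence $\sigma^2\le C_0\alpha^{-1/2}\mu$ for both spatial and temporal averages.

The spatial mean is 1. For any time window, the temporal means satisfy $\int\mu(x)\,dx=L$, so $\mu(x)\le1/\delta$ outside a set of length $\delta L$. With $c'=\frac c2\sqrt{\delta/C_0}$, both cases give

$$\mu+k\sigma\le\frac1\delta+\frac H2<H.$$

*Proof of (v).* Given signs $\xi_0,\xi_1,\dots$, put $y_n^*=\sum_{j\ge0}\xi_{n+j}2^{-j-1}$. The restriction on runs gives $3\delta\le|y_n^*|\le1-2\delta$ and $\operatorname{sgn}y_n^*=\xi_n$. Also $y_{n+1}^*=2y_n^*-\xi_n$. Let $B_n=[y_n^*-2\delta,\ y_n^*+2\delta]$.

Take a curve in $\Sigma$ parametrized by $y_0\in[-1,1]$. For instance, set $w=0$, $\varphi=0$ and $E=1$, fix a narrow profile for $I$, and vary $b$.

Suppose that on a closed piece of this curve, $y_j\in B_j$ for all $j\le n$, and that $y_n$ attains both ends of $B_n$. By (3), $y_{n+1}$ then attains values at least $3\delta$ from $y_{n+1}^*$ on either side. By continuity, a smaller closed piece is mapped onto $B_{n+1}$. These nested pieces have a common point, which has the required itinerary. This completes the proof of Theorem 1. ∎

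## VI. Conclusions

We have proved that the active fluid (1) produces spatial and temporal extreme events of every order. The mechanism has three parts. Contractile flow compresses the slow species into a spike of the largest height that diffusion permits. Merging activator peaks carry this spike across the sites. Finally, the spike opposes the motion that carried it, and this feedback makes the direction of the next merger chaotic. The resulting random walk gives the exact limiting law (5). Strong growth or a small Péclet number removes all sustained patterns.

Theorem 3 and Proposition 1 hold without asymptotic assumptions. Theorems 1 and 2 concern a dilute, slowly diffusing inhibitor near the 1:2 resonance, and their constants are not explicit. They do not cover the particular values $\alpha=0.1$, $I_S=3$, $L=150$ simulated in Ref. [8]. They also make no claim about extreme events in $A$, which stays close to 1 here.

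We have not excluded that an individual solution eventually rests forever. In the setting of Theorem 2, the probability of this within any fixed number of steps tends to zero. The solutions in Theorem 1(v) never do so.

## VII. Appendix

**Coefficients of the reduced model.** For $\eta=0$, Eq. (6) reads

$$\dot u_n=-(1+n^2\kappa)u_n-(u^2)_n+Pm_ng_n+\sum_{j\ne0}\frac nj\,Pm_j\,g_j\,u_{n-j},\tag{22}$$

where $g=u-u^2/4+u^3/16+\cdots$. At the critical point, $Pm_1=\frac32$, $Pm_2=3$, $Pm_4=4$, $\lambda_0=-1$ and $\lambda_4=-5$. Collecting the last three terms of (22) in order gives

$$q_1=-2-\tfrac34+\big(\tfrac32-\tfrac32\big)=-\tfrac{11}4,\qquad q_2=-1-\tfrac34+3=\tfrac54.$$

For the cubic coefficient, set $z_1=0$. To second order,

$$u_0=-2|z_2|^2,\qquad u_4=\tfrac15(-1-1+6)z_2^2=\tfrac45z_2^2,\qquad g_4=\tfrac{11}{20}z_2^2.$$

The coefficient of $|z_2|^2z_2$ in the equation for $z_2$ is therefore

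$$\tfrac{12}5+3\big(\tfrac35+\tfrac3{16}\big)+\big(-6-\tfrac{12}5+\tfrac{11}{10}\big)=-\tfrac{203}{80}.$$

**Gaussian bounds.** Estimates of the following type are known in much greater generality [19]. We give a direct proof of the case needed here.

Let $p$ be the fundamental solution of $\partial_\tau p+\partial_\theta(Up)=D\,\partial_\theta^2p$ on the line, where $|\partial_\theta U|\le\Lambda_0$. Let $\xi=\theta-\chi(\tau)$, where $\chi$ is the characteristic starting at the source point. Put

$$\Gamma_t(\xi)=\frac{e^{-\xi^2/4Dt}}{\sqrt{4\pi Dt}},\qquad t_\pm=\pm\frac{e^{\pm2\Lambda_0\tau}-1}{2\Lambda_0}.$$

Then

$$e^{-2\Lambda_0\tau}\,\Gamma_{t_-}(\xi)\le p\le e^{2\Lambda_0\tau}\,\Gamma_{t_+}(\xi).\tag{23}$$

To see this, let $\tilde U=U(\theta,\tau)-U(\chi,\tau)$, so that $|\tilde U|\le\Lambda_0|\xi|$. Apply $\partial_\tau+\partial_\xi(\tilde U\,\cdot)-D\,\partial_\xi^2$ to $e^{\pm2\Lambda_0\tau}\Gamma_{t_\pm}$. The result is the same function multiplied by

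$$(\pm\Lambda_0+\partial_\xi\tilde U)+\frac{\pm\Lambda_0\xi^2-\tilde U\xi}{2Dt_\pm}.$$

This factor is nonnegative for the upper sign and nonpositive for the lower sign. All three functions in (23) start from the same point mass, so the comparison principle proves (23).

To prove Proposition 1, use the upper bound in the original variables, with diffusivity $\alpha$, $\Lambda_0=\Lambda$ and time lag $1/(2\Lambda)$. The periodic images satisfy $\sum_j\Gamma(x+jL)\le\Gamma(0)+1/L$, and the total mass of $I$ is $L$. Hence

$$I\le e\left(1+L\sqrt{\frac{\Lambda}{2\pi(e-1)\alpha}}\right)\le3+L\sqrt{\Lambda/\alpha}.\qquad∎$$
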